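\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{The}{Theorem}[subsection]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Le}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{De}[The]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\tl}{{\underline\circledcirc}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Znil}{\Z_{\mathrm{nil}}}
\newcommand{\SG}{\mathsf{SG}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\cC}{\mathscr C}
\newcommand{\cK}{\mathscr K}
\newcommand{\cN}{\mathscr N}
\newcommand{\cT}{\mathscr T}
\newcommand{\MM}{\underline M}
\newcommand{\ab}{_{\mathrm{ab}}}
\newcommand{\ad}{^{\mathrm{ad}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\modr}{\mathbf{mod}\textrm{-}}
\newcommand{\dd}{\partial}
\newcommand{\ox}{\otimes}
\newcommand{\then}{\Rightarrow}
\newcommand{\brk}[1]{\langle#1\rangle}
\newcommand{\xto}[1]{\xrightarrow{#1}}
\DeclareMathOperator{\Hom}{Hom}
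\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Coker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\HML}{HML}
\DeclareMathOperator{\Xext}{Xext}

\begin{document}

\title{Third Mac Lane cohomology via Hopf's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baues, Jibladze and Pirashvili showed that the third Mac~Lane cohomology of a ring classifies linearly generated crossed extensions of square groups, for each of two monoidal structures. We give an elementary proof. The vanishing theorem on which the result depends is obtained from the bar complex of a group and Hopf's formula for $H_2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a ring $R$ and an $R$-bimodule $M$. Since the work of Mac~Lane and Whitehead on groups \cite{MW}, three-dimensional cohomology classes have been represented by crossed extensions
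$$
0\to M\to C_1\xto{\dd} C_0\to R\to0 .
$$
Crossed extensions made of abelian groups account for the third Shukla cohomology, which is in general a proper subgroup of the Mac~Lane cohomology $\HML^3(R;M)$, see \cite{shukla}. To reach the whole group one replaces abelian groups by square groups. The category $\SG$ of square groups carries a composition product $\square$ \cite{square} and a symmetric product $\tl$ \cite{qalg}, and either product may be used.

\subsection{Main theorem}
The purpose of this paper is a simpler proof of the following result of Baues, Jibladze and Pirashvili. Its precise form is Theorem \ref{xext}.

\begin{The}[{\cite[Theorems 1.1.1 and 2.2.1]{BJP}}]
In each of the monoidal categories $(\SG,\square)$ and $(\SG,\tl)$, linearly generated crossed extensions of $R$ by $M$ are classified up to equivalence by $\HML^3(R;M)$.
\end{The}

We keep the plan of \cite{BJP}, which contains the only earlier proof known to us. One reduces to extensions over the square ring $\Znil[S]$ of a free monoid, translates these into track categories, and shows that $\HML^2$ and $\HML^3$ of $\Znil[S]$ vanish. The last two steps are done differently here.

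The main difficulty is the vanishing theorem, due to Pirashvili \cite[Appendix]{BJP}. His proof identifies the differentials of a spectral sequence of simplicial derived functors. It relies on the homotopy groups of the exterior square of a simplicial abelian group, on a comparison of $\Ext$ groups among all functors and among quadratic functors, and on the comparison of Mac~Lane and Shukla cohomology. Section \ref{van} replaces all of this by a one-page argument. On free groups, the bar complex is a projective resolution of the abelianization functor \cite[\S5]{JP}; see \cite{DPV,V} for later uses. On free nilpotent groups of class two it is not exact, but Hopf's formula shows that one extra summand repairs it as far as we need. What remains can be tested on the group $\Z$, where it comes down to $H_3(\Z)=0$.

For the translation, \cite{BJP} uses the equivalence between square rings and quadratic theories \cite{BHP} and the theory of internal crossed modules in semi-abelian categories. Section \ref{main} needs only crossed modules of groups. We construct them inside a product of copies of the given extension, so that functoriality and the required identities are inherited from the factors.

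The brackets used below are those of Baues' stable quadratic modules \cite{B}. The device of singling out a track by its projections is taken from \cite[Lemma 3.5.1]{BJP}. Track categories of modules over crossed extensions are studied in \cite{BM}, and a different interpretation of $\HML^3$, by categorical rings, is given in \cite{JPcat,Q}. We use none of these results. Apart from definitions and basic homological algebra, we need the normal form in free nilpotent groups of class two, Hopf's formula, and the two classical facts stated in Section \ref{gpd}.

\section{Crossed extensions}

Groups are written additively, with $[x,y]=-x-y+x+y$. A \emph{nil$_2$-group} is a group whose commutators are central; its commutator map is biadditive.

\subsection{Square rings and quadratic rings}
The following notions are from \cite{BHP,square,qalg}. A \emph{square group} $Q$ consists of a group $Q_e$, an abelian group $Q_{ee}$, a homomorphism $P:Q_{ee}\to Q_e$ and a map $H:Q_e\to Q_{ee}$ such that $(x|y)_H=H(x+y)-H(x)-H(y)$ is biadditive and
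$$
(Pa|x)_H=0=(x|Pa)_H,\qquad P(x|y)_H=[x,y],\qquad PHP=2P .
$$
In particular $Q_e$ is a nil$_2$-group. We write $\bar x$ for the class of $x$ in $Q\ad=\Cok P$, and put $T=HP-\mathrm{Id}$ and $\Delta(x)=HPH(x)+H(x+x)-4H(x)$.

Monoids in $(\SG,\square)$ are called \emph{square rings}. Such a structure on $Q$ is a monoid structure on $Q_e$ which makes $Q\ad$ a ring, together with a $Q\ad\ox Q\ad\ox(Q\ad)\op$-module structure on $Q_{ee}$, subject to
\begin{equation}\label{sr}
\begin{aligned}
x(y+z)&=xy+xz, & (x+y)z&=xz+yz+P((\bar x\ox\bar y)H(z)),\\
xP(a)y&=P((\bar x\ox\bar x)a\bar y), & H(xy)&=(\bar x\ox\bar x)H(y)+H(x)\bar y,
\end{aligned}
\end{equation}
and to $(x|y)_H=(\bar y\ox\bar x)H(2)$ and $T((\bar x\ox\bar y)a\bar z)=(\bar y\ox\bar x)T(a)\bar z$.

Monoids in $(\SG,\tl)$ are called \emph{quadratic rings}. Here $Q_e$ is a monoid and $Q_{ee}$ is a ring. The identities \eqref{sr} hold with
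$$
(\bar x\ox\bar y)a\bar z:=(y|x)_H\,a\,\Delta(z),
$$
and the maps $-T$ and $(-|-)_H:Q\ad\ox Q\ad\to Q_{ee}$ are ring homomorphisms. The displayed formula gives every quadratic ring an underlying square ring. This is the effect on monoids of the lax monoidal functor $\mathrm{Id}:(\SG,\tl)\to(\SG,\square)$.

An element $x\in Q_e$ is \emph{linear} if $H(x)=0$. By \eqref{sr} the linear elements form a multiplicative submonoid.

\subsection{Crossed extensions of square groups}
A crossed extension in either monoidal category is an exact sequence $0\to M\to C_{(1)}\xto{\dd}Q\to R\to0$ of square groups. The map $Q\to R$ is a morphism of monoids, the preceding maps are morphisms of $Q$-biobjects, and the two multiplications which $\dd$ induces on $C_{(1)}$ agree. Since $M_{ee}=R_{ee}=0$, the map $\dd$ identifies the $ee$-levels of $C_{(1)}$ and $Q$, so only the $e$-level $C_1$ of $C_{(1)}$ carries new data. Written out in elements, as in \cite[\S2.4]{BJP}, the definition reads as follows.

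\begin{De}
A \emph{crossed extension} $C$ of $R$ by $M$ in $(\SG,\square)$ (resp.\ in $(\SG,\tl)$) consists of a square ring (resp.\ a quadratic ring) $Q$ and of
\begin{itemize}
\item an exact sequence of groups $0\to M\to C_1\xto{\dd}Q_e\xto{q}R\to0$, where $q$ induces a ring homomorphism $Q\ad\to R$;
\item a homomorphism $P:Q_{ee}\to C_1$ lifting the map $P$ of $Q$, such that $(C_1,Q_{ee},P,H\dd)$ is a square group;
\item commuting left and right actions of the monoid $Q_e$ on the set $C_1$, extending the actions on $M$ given by $q$.
\end{itemize}
For $x,y\in Q_e$, $r,r'\in C_1$ and $a\in Q_{ee}$ one requires
\begin{equation}\label{cx}
\begin{gathered}
\dd(xry)=x(\dd r)y,\qquad (\dd r)r'=r\,\dd r',\qquad xP(a)y=P((\bar x\ox\bar x)a\bar y),\\
x(r+r')=xr+xr',\qquad (x+y)r=xr+yr+P((\bar x\ox\bar y)H\dd r),\\
r(x+y)=rx+ry,\qquad (r+r')x=rx+r'x+P((\overline{\dd r}\ox\overline{\dd r'})Hx).
\end{gathered}
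\end{equation}
The extension is \emph{linearly generated} if the images of the linear elements of $Q_e$ generate $R$ additively.
\end{De}

A \emph{morphism} from $C$ to an extension $C'$ of $R'$ by $M'$ is a morphism $Q\to Q'$ of square (resp.\ quadratic) rings with a homomorphism $C_1\to C_1'$ respecting $\dd$, $P$ and the actions. It induces maps $\rho:R\to R'$ and $\mu:M\to M'$. The morphisms for which $\rho$ and $\mu$ are identities generate an equivalence relation on linearly generated extensions of $R$ by $M$. We denote the set of classes by $\Xext_L(R;M)$.

\begin{The}\label{xext}
There are bijections
$$
\Xext_L(R;M)^{\SG,\tl}\longrightarrow\Xext_L(R;M)^{\SG,\square}\xto{\ \chi\ }\HML^3(R;M),
$$
the first given by passing to underlying square rings. They are natural: for any morphism $C\to C'$ of linearly generated extensions, $\mu_*\chi(C)=\rho^*\chi(C')$ in $\HML^3(R;M')$.
\end{The}

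The proof is completed in Section \ref{end}.

\subsection{Monoid square rings}\label{mon}
Let $S$ be a monoid and $A=\Z[S]$. Let $\cN$ be the category of nil$_2$-groups with a right action of $S$ by endomorphisms. Its free object $F_n$ on $e_1,\dots,e_n$ is the free nil$_2$-group on the symbols $e_is$, $s\in S$. We identify morphisms $F_n\to X$ with $n$-tuples in $X$, and we write $1$ for the generator of $F_1$. The \emph{projection} $\pi_i:F_n\to F_1$ sends $e_i$ to $1$ and the other generators to $0$.

For $X\in\cN$, $x\in X$ and $z\in F_1$, let $xz$ be the image of $z$ under $x:F_1\to X$. This makes $F_1$ a monoid which acts naturally on all objects of $\cN$. The quadratic ring $\Znil[S]$ has $e$-level $F_1$ and $ee$-level the ring $A\ox A$, with
$$
P(s\ox t)=[t,s],\qquad H(s)=0,\qquad (x|y)_H=\bar y\ox\bar x\qquad(s,t\in S).
$$
In its underlying square ring, $A\ox A$ acts on the $ee$-level by left multiplication and $S$ acts diagonally on the right.

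For $x,y\in X$ and $a\in A\ox A$ define $[x,y]_a$, additively in $a$, by $[x,y]_{s\ox t}=[yt,xs]$. Then
\begin{equation}\label{dist}
(x+y)z=xz+yz+[x,y]_{Hz}\qquad(z\in F_1).
\end{equation}
Indeed, this holds for $z\in S$, and both sides are additive in $z$ because $[x,y]_{(z|z')_H}=[yz,xz']$. The commutator subgroup of a free nil$_2$-group is the exterior square of its abelianization. Hence every $w\in F_n$ has a unique expression
\begin{equation}\label{nf}
w=e_1z_1+\dots+e_nz_n+\sum_{i<j}[e_i,e_j]_{a_{ij}},\qquad z_i\in F_1,\ a_{ij}\in A\ox A,
\end{equation}
and here $z_i=\pi_iw$.

\begin{Le}\label{univ}
Let $Q$ be a square (resp.\ quadratic) ring. A monoid homomorphism $\lambda$ from $S$ to the linear elements of $Q$ extends uniquely to a morphism $\Znil[S]\to Q$ of square (resp.\ quadratic) rings.
\end{Le}

\begin{proof}
We are forced to extend $\lambda$ additively and to put $\lambda(\bar x\ox\bar y)=(\lambda y|\lambda x)_H$. This commutes with $P$. It commutes with $H$ since $H\lambda$ and $\lambda H$ vanish on $S$ and have the same cross-effect. Both sides of $\lambda(xy)=\lambda(x)\lambda(y)$ are additive in $y$, and for $y\in S$ also in $x$, so this identity follows from the case $x,y\in S$. For quadratic rings the map on the $ee$-level is a ring homomorphism because $(-|-)_H$ is one. For square rings it is $s\ox t\mapsto(\overline{\lambda s}\ox\overline{\lambda t})H(2)$, which is equivariant because $(\bar z\ox\bar z)H(2)=H(z+z)=H(2)\bar z$ for linear $z$.
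\end{proof}

Given a biadditive bracket $\brk{-,-}$, we define $\brk{x,y}_a$ in the same way as $[x,y]_a$. This makes sense since the values of a biadditive map commute with one another.

\begin{Le}\label{data}
Let $q:\Znil[S]\to R$ be a surjective morphism. A crossed extension over $q$ amounts to an exact sequence $0\to M\to C_1\xto{\dd}F_1\xto{q}R\to0$ in $\cN$, a biadditive bracket $F_1\times F_1\to C_1$, and endomorphisms $r\mapsto x\cdot r$ of $C_1\in\cN$ for $x\in F_1$, such that $1\cdot r=r$, $x\cdot m=q(x)m$ for $m\in M$, and
\begin{gather}
\dd\brk{x,y}=[x,y],\qquad \brk{x,y}=-\brk{y,x},\qquad \brk{x,y}s=\brk{xs,ys},\tag{C1}\\
\dd(x\cdot r)=x\,\dd r,\qquad x\cdot(z\cdot r)=(xz)\cdot r,\qquad x\cdot\brk{z,z'}=\brk{xz,xz'},\tag{C2}\\
(x+y)\cdot r=x\cdot r+y\cdot r+\brk{x,y}_{H\dd r},\tag{C3}\\
\brk{\dd u,\dd v}=[u,v],\qquad (\dd u)\cdot r=u\,\dd r\tag{C4}
\end{gather}
for $x,y,z,z'\in F_1$, $r,u,v\in C_1$ and $s\in S$.
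\end{Le}

\begin{proof}
The dictionary is $\brk{x,y}=P(\bar y\ox\bar x)$, so that $\brk{x,y}_a=P((\bar x\ox\bar y)a)$. In $\Znil[S]$ we have $HP(s\ox t)=s\ox t-t\ox s$. Thus $P$ is a lifting which makes $C_1$ a square group exactly when the first two identities of (C1) and the first of (C4) hold. The last line of \eqref{cx} implies that $C_1\in\cN$ and that $rz$ has the meaning given above; conversely, this implies that line by \eqref{dist} and (C4). The rule for $xP(a)y$ is additive in $y$, and for $y\in S$ also in $a$, so it amounts to the last identities of (C1) and (C2). The other conditions correspond directly.
\end{proof}

\section{Recollections}

\subsection{Cohomology of small categories}
Let $D:\cC\op\times\cC\to\Ab$ be a bifunctor, with the actions of morphisms written as products. An $n$-cochain assigns an element of $D(X_n,X_0)$ to each string $X_0\xleftarrow{f_1}\cdots\xleftarrow{f_n}X_n$. The coboundary
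\begin{multline*}
dc(f_1,\dots,f_{n+1})=f_1c(f_2,\dots,f_{n+1})+\sum_{i=1}^n(-1)^ic(\dots,f_if_{i+1},\dots)\\
+(-1)^{n+1}c(f_1,\dots,f_n)f_{n+1}
\end{multline*}
defines the groups $H^*(\cC,D)$ of \cite{BW}. As in \cite{JP,BJP} we put
$$
\HML^*(R;M)=H^*(\modr R,\Hom_R(-,-\ox_RM)),
$$
where $\modr R$ is the category of the free right modules $R^n$, $n\ge0$.

If $U,U':\cC\to\Ab$ are functors and $U$ takes free values, then
\begin{equation}\label{ext}
H^*(\cC,\Hom_\Z(U-,U'-))=\Ext^*(U,U'),
\end{equation}
with $\Ext$ taken among functors $\cC\to\Ab$. Indeed, the cochain complex is obtained by applying $\Hom(-,U')$ to the standard resolution of $U$, whose terms $\bigoplus_{X_0\leftarrow\dots\leftarrow X_n}\Z[\cC(X_0,-)]\ox U(X_n)$ are projective.

\subsection{Track extensions}
Let $p:\cK\to\cC$ be full and bijective on objects, and regard $D$ also as a bifunctor on $\cK$. The map $p^*$ on cochains is injective. A \emph{track extension on $\cK$} is a 2-category $\cT$ with underlying category $\cK$ and invertible 2-cells, called tracks, in which a track $f\then f'$ exists exactly when $pf=pf'$. It comes with isomorphisms $D(Y,X)\cong\Aut(f)$ for all $f:Y\to X$, compatible with conjugation by tracks and with composition with morphisms on either side. Isomorphisms of track extensions are required to be the identity on $\cK$ and on $D$.

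The next lemma is a form of the classification in \cite{P1,BD}. We include its short proof.

\begin{Le}\label{track}
Each track extension has a class $\brk\cT\in H^3(\cC,D)$, with the following properties.
\begin{enumerate}
\item[(a)] If a 2-functor $\Phi:\cT\to\cT'$ induces $\rho:\cC\to\cC'$ and acts on self-tracks by $\mu:D\to\rho^*D'$, then $\mu_*\brk\cT=\rho^*\brk{\cT'}$.
\item[(b)] If $H^2(\cK,D)=H^3(\cK,D)=0$, then $\cT\mapsto\brk\cT$ is a bijection from isomorphism classes of track extensions on $\cK$ to $H^3(\cC,D)$.
\end{enumerate}
\end{Le}

\begin{proof}
In each fibre of $p$ choose one morphism and tracks from it to all the others. This identifies the tracks $f\then f'$ with elements of $D$, vertical composition being addition. A functor between connected groupoids of this form is given by $\alpha\mapsto\mu\alpha+b(f)-b(f')$, for a homomorphism $\mu$ and a function $b$ on objects. In particular the horizontal composite of $\alpha:f\then f'$ and $\beta:g\then g'$ is
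\begin{equation}\label{hor}
\alpha g+f\beta+c(f,g)-c(f',g')
\end{equation}
for some 2-cochain $c$ on $\cK$. This operation is associative exactly when $dc=p^*\phi$ for some cochain $\phi$ on $\cC$, necessarily a cocycle. Put $\brk\cT=[\phi]$.

In (a), write $\Phi(\alpha)=\mu\alpha+b(f)-b(f')$. Then $\Phi$ preserves \eqref{hor} exactly when
\begin{equation}\label{cob}
\Phi^*c'-\mu c+db=p^*\psi
\end{equation}
for some $\psi$. Applying $d$ gives $\rho^*\phi'-\mu\phi=d\psi$. This proves (a), and for $\Phi=\mathrm{Id}$ it shows that $\brk\cT$ is independent of the choices.

In (b), any cocycle $\phi$ satisfies $p^*\phi=dc$ for some $c$. Then \eqref{hor} defines a track extension with class $[\phi]$. It is unital because $c(1,g)=dc(1,1,g)+c(1,1)g$ and $c(f,1)=fc(1,1)-dc(f,1,1)$ depend only on $pg$ and $pf$. If $\phi'-\phi=d\psi$, then $c'-c-p^*\psi$ is a cocycle on $\cK$, hence equals $-db$ for some $b$. By \eqref{cob}, this $b$ defines an isomorphism $\cT\cong\cT'$.
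\end{proof}

\subsection{Algebras and internal groupoids}\label{gpd}
From now on $\cK$ is the full subcategory of $\cN$ on the objects $F_n$, $n\ge0$. As for any variety, $E\mapsto\Hom_\cN(-,E)$ is an equivalence from $\cN$ to the category of functors $\cK\op\to\mathsf{Sets}$ preserving finite products \cite{La}.

We also use the description of groupoids in groups by crossed modules \cite{BS}. A groupoid in $\cN$ with object group $X$ is the same as a split extension $E=X\ltimes G$ in $\cN$ with a morphism $\dd:G\to X$ such that
\begin{equation}\label{cm}
\dd[u,x]=[\dd u,x],\qquad [u,\dd v]=[u,v]\qquad(x\in X,\ u,v\in G).
\end{equation}
The element $x+u\in E$ is an arrow from $x$ to $x+\dd u$, and its composite with $(x+\dd u)+v$ is $x+u+v$.

\section{Proof of the main result}\label{main}

Until Section \ref{end} we fix a monoid $S$ and a surjective morphism $q:\Znil[S]\to R$. The functor $p:\cK\to\modr R$, $pX=X\ab\ox_AR$, is full and bijective on objects. Put $\MM(X)=pX\ox_RM$. On $\cK$, the bifunctor defining $\HML^*(R;M)$ becomes
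$$
D(Y,X)=\Hom_A(Y\ab,\MM(X))=\Hom_\cN(Y,\MM(X)).
$$
Both this section and the next rest on the isomorphism
\begin{equation}\label{proj}
(\pi_{1*},\dots,\pi_{n*}):\MM(F_n)\xto{\ \cong\ }M^n .
\end{equation}

\subsection{Crossed systems}

\begin{De}
A \emph{crossed system} is a functor assigning to $X\in\cK$ a groupoid $E(X)=X\ltimes G(X)$ in $\cN$, with $f_*=f$ on objects, together with a natural exact sequence in $\cN$
$$
0\to\MM(X)\to G(X)\xto{\dd}X\to pX\to0 .
$$
We require that $\MM(X)$ be central in $E(X)$, and that
\begin{itemize}
\item[(N)] for $X,Y\in\cK$, every morphism $h:Y\to E(X)$ is a natural transformation $f_*\then g_*$, where $f,g:Y\to X$ are the source and target of $h$.
\end{itemize}
\end{De}

Write $h(y)=f(y)+\delta(y)$ with $\delta(y)\in G(X)$. The two sides of the naturality equation are homomorphisms $E(Y)\to E(X)$ which agree on identity arrows. So (N) means that
\begin{equation}\label{nat}
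g_*u=f_*u+\delta(\dd u)\qquad\text{for all }u\in G(Y),
\end{equation}
and it is enough to check this on generators of the group $G(Y)$.

\begin{Le}\label{sys}
Up to isomorphism, crossed systems and track extensions on $\cK$ correspond bijectively.
\end{Le}

\begin{proof}
Given a crossed system, take as tracks $f\then g$ the natural transformations $f_*\then g_*$ internal to $\cN$. These form a 2-category. By (N) they are all the lifts of $(f,g):Y\to X\times X$ to $E(X)$. As $Y$ is free, a lift exists exactly when $pf=pg$. By centrality, the self-tracks of $f$ are the maps $f+\delta$ with $\delta\in D(Y,X)$, and this identification has the required compatibilities.

Conversely, let $\cT$ be a track extension. Restriction to the generators $\cT(F_n,X)\to\cT(F_1,X)^n$ is bijective on objects, on components and on automorphism groups, so it is an isomorphism of groupoids. By Section \ref{gpd}, $\cT(-,X)$ is represented by a groupoid $E(X)$ in $\cN$ with object group $X$, functorially in $X$. Its components are the fibres of $X\to pX$. The isomorphisms $D(Y,X)\cong\Aut(f)$ identify its subobject of loops naturally with $X\times\MM(X)$. Thus $\MM(X)=\Ker\dd$ commutes with $X$, and it commutes with $G(X)$ by \eqref{cm}. Condition (N) is the interchange law of $\cT$. The two constructions are mutually inverse, since in both of them $\cT(Y,X)=\Hom_\cN(Y,E(X))$ as groupoids, naturally in $X$ and $Y$.
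\end{proof}

\subsection{Crossed extensions over a monoid square ring}

\begin{Pro}\label{eval}
Evaluation at $F_1$ gives a bijection from isomorphism classes of crossed systems to crossed extensions over $q$, taken up to isomorphisms which are the identity on $\Znil[S]$ and $M$.
\end{Pro}

\begin{proof}
\emph{Step 1: from a system to an extension.} By \eqref{proj}, an element $u\in G(F_n)$ is determined by $\dd u$ and the projections $\pi_{i*}u$. There is a unique $\kappa\in G(F_2)$ with $\dd\kappa=[e_1,e_2]$ and both projections zero: any lift of $[e_1,e_2]$ has projections in $M$ and can be corrected by an element of $\MM(F_2)$. Put $C_1=G(F_1)$, and define elements of $G(X)$ by
$$
x\cdot r=x_*r,\qquad\brk{x,y}=(x,y)_*\kappa\qquad(x,y\in X,\ r\in C_1).
$$
Then $\brk{x,0}=\brk{0,x}=0$, and $0\cdot r=0$ because $G(F_0)=0$. Functoriality gives (C2) and $\dd\brk{x,y}=[x,y]$, and in $C_1$ it gives $1\cdot r=r$ and $x\cdot m=q(x)m$.

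It suffices to prove biadditivity of the bracket, the rest of (C1), and (C3) when the variables from $X$ are distinct generators of $F_3$ or $F_2$. In each case the two sides have the same image under $\dd$, by \eqref{dist} in the case of (C3). Each projection kills all the brackets, and reduces (C3) to $r=r$. Hence these identities hold.

Apply \eqref{nat} to $h=u:F_1\to G(X)$ and the element $r$, and to $h=(u,y):F_2\to E(X)$ and the element $\kappa$. The sources are $0$ and $(0,y)$, and we obtain
\begin{equation}\label{act}
(\dd u)\cdot r=u\,\dd r,\qquad\brk{\dd u,y}=[u,y]\qquad(u\in G(X),\ y\in X).
\end{equation}
With \eqref{cm} this gives (C4). By Lemma \ref{data} we have a crossed extension.

\smallskip
\emph{Step 2: from an extension to a functor.} Given $C$, form the product
$$
\Pi(X)=X\times\prod_{\varphi\in\cK(X,F_1)}C_1
$$
in $\cN$, with elements written $u=(\dd u,(u_\varphi))$. It is a functor of $X\in\cK$, with $(f_*u)_\varphi=u_{\varphi f}$. Let $G_C(X)$ be the subgroup generated by the elements
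$$
x\cdot r=\bigl(x\,\dd r,(\varphi(x)\cdot r)\bigr),\qquad
\brk{x,y}=\bigl([x,y],(\brk{\varphi x,\varphi y})\bigr).
$$
This family of generators is preserved by $S$ and by all $f_*$, so $G_C$ is a functor to $\cN$. Every $u\in G_C(X)$ satisfies $\dd(u_\varphi)=\varphi(\dd u)$, since the generators do. The new bracket is biadditive, $x\cdot r$ is additive in $r$, and (C1)--(C4) hold for $x,y\in X$ and $u,v\in G_C(X)$, because all this is true in each coordinate. In particular brackets are central.

Modulo brackets, $G_C(F_n)$ is abelian and $x\cdot r$ is biadditive, and we have $(e_is)\cdot r=e_i\cdot(s\cdot r)$. The subgroup generated by the brackets is generated by the $\brk{e_jt,e_is}$ with $i<j$ and the $\brk{e_is,e_it}=e_i\cdot\brk{s,t}$. So every element has the form
$$
u=e_1\cdot r_1+\dots+e_n\cdot r_n+\sum_{i<j}\brk{e_i,e_j}_{a_{ij}} .
$$
Here $u_{\pi_i}=r_i$, while $\dd u$ is the expression \eqref{nf} with $z_i=\dd r_i$. Existence and uniqueness in \eqref{nf} now show that $u\mapsto(\dd u,u_{\pi_1},\dots,u_{\pi_n})$ is an isomorphism
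\begin{equation}\label{fib}
G_C(F_n)\cong\{(w,r_1,\dots,r_n)\in F_n\times C_1^n\mid \pi_iw=\dd r_i\text{ for all }i\}.
\end{equation}
Therefore the image of $\dd$ is $\Ker(X\to pX)$, and $x\ox m\mapsto x\cdot m=(0,(q(\varphi x)m))$ is a natural isomorphism $\MM(X)\to\Ker\dd$.

\smallskip
\emph{Step 3: this functor is a crossed system.} Let $X$ act on $G_C(X)$ by $u^y=u+\brk{\dd u,y}$. This is an action by automorphisms, compatible with $S$, because brackets are central and biadditive and vanish when an argument is a commutator. In $E_C(X)=X\ltimes G_C(X)$ we then have $[u,y]=\brk{\dd u,y}$. Thus \eqref{cm} holds and $\MM(X)$ is central. The brackets and $[X,X]$ generate a central subgroup with abelian quotient, so $E_C(X)\in\cN$.

We check \eqref{nat} on the generators $\brk{y,y'}$ and $y\cdot r$. Let $h(y)=x+u$ and $h(y')=x'+u'$, so that $f(y)=x$ and $g(y)=x+\dd u$. Biadditivity of commutators, \eqref{dist} and (C4) give
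\begin{align*}
h[y,y']&=[x,x']+\brk{x,\dd u'}+\brk{\dd u,x'}+\brk{\dd u,\dd u'},\\
h(y\,\dd r)&=x\,\dd r+(\dd u)\cdot r+\brk{x,\dd u}_{H\dd r}.
\end{align*}
In each line the terms after the first make up $\delta$. By biadditivity and (C3),
\begin{align*}
f_*\brk{y,y'}+\delta[y,y']&=\brk{x+\dd u,x'+\dd u'}=g_*\brk{y,y'},\\
f_*(y\cdot r)+\delta(y\,\dd r)&=(x+\dd u)\cdot r=g_*(y\cdot r).
\end{align*}

\smallskip
\emph{Step 4: the constructions are inverse.} By \eqref{fib}, $u\mapsto u_{\mathrm{Id}}$ is an isomorphism $G_C(F_1)\cong C_1$. The element $\kappa$ of $G_C$ is $\brk{e_1,e_2}$, so Step 1 returns the given bracket and action.

Conversely, let $C$ come from a system $G$. The natural morphism $G(X)\to\Pi(X)$, $u\mapsto(\dd u,(\varphi_*u))$, is injective by the first remark of Step 1. It takes $x\cdot r$ and $\brk{x,y}$ to the elements with the same names, so it exhibits $G_C(X)$ as a subgroup of $G(X)$. This subgroup contains $\Ker\dd=\MM(X)$ and has the same image under $\dd$, so it is all of $G(X)$. The actions of $X$ agree by \eqref{act}.
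\end{proof}

Let $\cT(C)$ be the track extension which corresponds to $G_C$ under Lemma \ref{sys}.

\begin{Le}\label{natural}
Let $C\to C'$ be a morphism of crossed extensions in which the map $\Znil[S]\to\Znil[S']$ is induced by a monoid homomorphism $S\to S'$. Then $\mu_*\brk{\cT(C)}=\rho^*\brk{\cT(C')}$.
\end{Le}

\begin{proof}
The monoid homomorphism gives maps $F_n\to F_n'$ and a functor $\cK\to\cK'$. By \eqref{fib} we get equivariant homomorphisms $G_C(F_n)\to G_{C'}(F'_n)$. They preserve the operations $x\cdot r$ and $\brk{x,y}$, as one sees in the coordinates \eqref{fib}. Hence they commute with all $f_*$ and extend to maps of groupoids $E_C(F_n)\to E_{C'}(F_n')$. Applying these to the values of a track on the generators defines a 2-functor $\cT(C)\to\cT(C')$ inducing $\rho$ and $\mu$. Now use Lemma \ref{track}(a).
\end{proof}

\subsection{Proof of Theorem \ref{xext}}\label{end}
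Call an extension \emph{free} if $Q=\Znil[S]$ for a free monoid $S$. Free extensions are linearly generated, and each is an extension in both monoidal categories. For free $S$ we have $H^2(\cK,D)=H^3(\cK,D)=0$ by Theorem \ref{nul} below. So Lemma \ref{track}(b), Lemma \ref{sys} and Proposition \ref{eval} give:
\begin{itemize}
\item[($*$)] for a fixed free monoid $S$ and a fixed $q$, the map $C\mapsto\brk{\cT(C)}$ is a bijection from isomorphism classes of extensions over $q$ to $\HML^3(R;M)$.
\end{itemize}

The rest of the argument applies in either monoidal category. Let $C$ be an extension and $\lambda:Q'\to Q$ a morphism with $q\lambda$ surjective. The group $Q'_e\times_{Q_e}C_1$, with $P$ and the actions defined componentwise, gives an extension $\lambda^*C$ of $R$ by $M$ and a morphism $\lambda^*C\to C$.

For a linearly generated $C$, let $S_C$ be the free monoid on the set of linear elements of $Q$. Let $\hat C\to C$ be the pullback along the morphism $\Znil[S_C]\to Q$ of Lemma \ref{univ}. Define
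$$
\chi(C)=\brk{\cT(\hat C)}.
$$
A morphism $C\to C'$ induces $S_C\to S_{C'}$ and hence $\hat C\to\hat C'$. By Lemma \ref{natural}, $\chi$ is natural, and in particular constant on equivalence classes. If $C$ is free, the generators of $S$ are linear elements. This gives a homomorphism $S\to S_C$ and a section $C\to\hat C$, so $\chi(C)=\brk{\cT(C)}$ by the same lemma.

Let $S_R$ be the free monoid on the set $R$, with its canonical map to $R$. By ($*$), each $a\in\HML^3(R;M)$ equals $\chi(U_a)$ for an extension $U_a$ over $\Znil[S_R]\to R$. Thus $\chi$ is surjective. Now let $\chi(C)=a$. Applying $q$ to the linear elements gives a morphism $\lambda:\Znil[S_C]\to\Znil[S_R]$ over $R$. The extensions $\hat C$ and $\lambda^*U_a$ lie over the same map $\Znil[S_C]\to R$ and both have class $a$. By ($*$) we obtain
$$
C\longleftarrow\hat C\cong\lambda^*U_a\longrightarrow U_a ,
$$
so $\chi$ is injective.

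Hence $\chi$ is bijective for $\square$ and for $\tl$. In the second case $\chi(C)$ depends only on the underlying extension in $(\SG,\square)$, so the first map of the theorem is bijective as well. \qed

\section{Vanishing of cohomology for free monoids}\label{van}

We keep the notation $\cK$, $\MM$, $D$. Of Section \ref{main} we use only \eqref{proj}. In this section $\Hom$ and $\Ext$ without subscripts refer to functors $\cK\to\Ab$, and $\mathrm{ab}$ is the functor $X\mapsto X\ab$.

\subsection{A partial resolution of the abelianization}

\begin{Pro}\label{key}
For any monoid $S$ one has $\Ext^i(\mathrm{ab},\MM)=0$ for $i=1,2,3$.
\end{Pro}

\begin{proof}
From \eqref{proj} we get the following rule:
\begin{itemize}
\item[($\dagger$)] a natural transformation $U\to\MM$ kills every element of $U(F_n)$ all of whose projections it kills.
\end{itemize}

Let $B_*(X)$ be the normalized bar complex computing the integral homology of a group $X$. Thus $B_n(X)=(\Z[X]/\Z[0])^{\ox n}$ is spanned by symbols $[x_1|\dots|x_n]$, which vanish when some $x_i$ is $0$. On $\cK$, the functor $B_n$ is a direct summand of $\Z[X^n]=\Z[\cK(F_n,X)]$, so it is projective. It is generated by $[e_1|\dots|e_n]$, whose projections are zero if $n\ge2$. Hence
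\begin{equation}\label{bn}
\Hom(B_n,\MM)=0\qquad(n\ge2).
\end{equation}
(This is the simplest case of Pirashvili's vanishing lemma \cite{P2}.)

For a nil$_2$-group $X$ define a natural map $\omega:B_3(X)\to B_2(X)$ by
$$
\omega[x|y|z]=[c|z]-[z|c],\qquad\text{where }c=[x,y].
$$
Its values are cycles because $c$ is central; it is a chain-level form of Ganea's map \cite{Ga}. Let $X\in\cK$. As a group, $X=\Gamma/\gamma_3\Gamma$, where $\Gamma$ is free and $\gamma_*$ is the lower central series. Hopf's formula \cite[II.5]{Br} gives $H_2(X)=\gamma_3\Gamma/\gamma_4\Gamma$, which is generated by triple commutators. Under this formula, the commutator of lifts of commuting elements $c,z\in X$ corresponds up to sign to the cycle $[c|z]-[z|c]$, by naturality for $(c,z):\Z^2\to X$. So the image of $\omega$ generates $H_2(X)$. Since $H_1(X)=X\ab$, we have an exact sequence of functors on $\cK$
$$
0\to W\to B_3\oplus B_3\xto{(d,\,\omega)}B_2\xto{\ d\ }B_1\to\mathrm{ab}\to0,
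$$
where $W=\Ker(d,\omega)$. By \eqref{bn}, $\Ext^1(\mathrm{ab},\MM)$ and $\Ext^2(\mathrm{ab},\MM)$ vanish, and $\Ext^3(\mathrm{ab},\MM)=\Hom(W,\MM)$. It remains to show that every $\theta:W\to\MM$ is zero.

The functor $W$ is defined on all nil$_2$-groups. Let $N_n\subset F_n$ be the subgroup generated by $e_1,\dots,e_n$, without operators, so that $N_1=\Z$. An element of $W(X)$, $X\in\cK$, involves only finitely many of the free generators $e_is$ of the nil$_2$-group $X$. These define a morphism $F_n\to X$ which maps $N_n$ isomorphically onto the subgroup they generate. The element therefore comes from $W(N_n)\subset W(F_n)$. The projections send $N_n$ to $N_1$, so by ($\dagger$) it suffices to show that $\theta$ kills $W(\Z)\subset W(F_1)$.

On the group $\Z$ we have $\omega=0$ and $H_3(\Z)=0$. Therefore
$$
W(\Z)=dB_4(\Z)\oplus B_3(\Z).
$$
The map $b\mapsto\theta(db,0)$ is a natural transformation $B_4\to\MM$, so $\theta$ kills the first summand by \eqref{bn}. A generator $(0,[i|j|k])$ of the second summand is the image under $(1,1):F_2\to F_1$ of
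$$
(0,[ie_1|je_1|ke_2]).
$$
This element lies in $W(F_2)$ because $ie_1$ and $je_1$ commute, and both of its projections are zero. By ($\dagger$), $\theta$ kills it, and hence kills its image.
\end{proof}

\subsection{Free monoids}

\begin{The}\label{nul}
If $S$ is a free monoid, then $H^2(\cK,D)=H^3(\cK,D)=0$.
\end{The}

\begin{proof}
Let $V$ be the set of free generators of $S$, and let $D'(Y,X)=\Hom_\Z(Y\ab,\MM(X))$. Consider the sequence of bifunctors
$$
0\to D\to D'\xto{\ \nabla\ }\prod_{v\in V}D'\to0,\qquad(\nabla\xi)_v(y)=\xi(yv)-\xi(y)v .
$$
The kernel of $\nabla$ consists of the $A$-linear maps, so it is $D$. The group $Y\ab$ has basis $\{e_is\}$, and $\nabla\xi=\eta$ is solved by induction on the length of words:
$$
\xi(e_i)=0,\qquad\xi(e_isv)=\xi(e_is)v+\eta_v(e_is).
$$
Thus the sequence is exact. We obtain exact sequences
$$
\prod_{v\in V}H^{n-1}(\cK,D')\to H^n(\cK,D)\to H^n(\cK,D'),
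$$
whose outer terms vanish for $n=2,3$ by \eqref{ext} and Proposition \ref{key}.
\end{proof}

\end{document}
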